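\documentclass[a4paper,10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{booktabs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\begin{document}
\title{Multiangular lines beyond fixed angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is shown that a system of lines in $\R^d$ with $k$ angles has at most $(2/\alpha)^{C}d^k$ members, where $\alpha$ is the least nonzero cosine and $C$ depends only on $k$. For biangular lines the same holds with the larger cosine in place of $\alpha$. If the cosines and the gaps between them are at least a small negative power of $d$, then the maximum is $(2^k/k!+o(1))d^k$. Furthermore, the absolute bound can be of the right order only if $\alpha=O(d^{-1/2})$. The main tool is a Ramsey-type theorem with polynomial bounds for spherical few-distance sets.
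\end{abstract}
\maketitle

\section{Introduction}
We study how many lines through the origin of $\R^d$ can be arranged so that only a few angles occur between them. Let $d\geq2$ and $k,s\geq1$ be integers. For a finite set $X\subset\R^d$ of unit vectors, let $A(X)$ be the set of inner products of its distinct elements. We call $X$ a spherical $s$-distance set if $|A(X)|\leq s$. A system of $N$ lines is $k$-angular with cosines $0\leq\alpha_1<\dots<\alpha_k<1$ if unit vectors $x,y$ on distinct lines always satisfy $|\ip xy|\in\{\alpha_1,\dots,\alpha_k\}$. The cases $k=1$ and $k=2$ are those of equiangular and biangular lines.

Two general upper bounds on $N$ are known, and they are far apart. The absolute bound $N\leq\binom{d+2k-1}{2k}$ of Delsarte, Goethals and Seidel \cite{DGS} holds for all angles. For fixed angles, Bukh's conjecture \cite{BUKH} that $N=O(d^k)$ was proved in \cite{KS}, \cite{BDKS}, and \cite[Theorem~1.4]{BDKS} gives $N\leq(2^{k+1}(k-1)!+o(1))d^k$ when $\alpha_1>0$. Those proofs rest on Ramsey's theorem, and they give nothing once the cosines decay like a power of $d$. For equiangular lines the range between the two regimes was treated by Glazyrin and Yu \cite{GY} and by Balla \cite{BALLA}. For $k\geq2$ we know of no earlier bound that lowers the exponent $2k$ in this range.

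Two questions lead to this range. Balla, Dr\"axler, Keevash and Sudakov \cite[Section~6]{BDKS} ask whether the absolute bound has the right order for $k\geq2$. Ganzhinov and Sz\"oll\H{o}si \cite{GS} construct $2(d-1)(d-2)$ biangular lines, whose angles are studied further in \cite{TRICOT}, and ask for a family of size $d^{2+\eps}$ \cite[Problem~6.1]{GS}. In both cases the angles of a positive example have to vary with $d$.

Our main result is that the exponent $k$ holds with a polynomial dependence on the angles. We also find the sharp leading constant throughout a polynomial range of angles. In particular, the construction of \cite{GS} is asymptotically best possible in that range, and \emph{both} cosines of a family of $d^{2+\eps}$ biangular lines must be at most $d^{-c}$ for some $c=c(\eps)>0$. We do not decide the order of magnitude of $N$ when the cosines are as small as $d^{-1/2}$, but we show that the absolute bound can be approached nowhere else.

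The paper is organized as follows. Section~\ref{sec2} records two constructions and refines the absolute bound. In Section~\ref{sec3} we prove that every few-distance set has a subset of polynomial density whose inner products are nearly constant. This replaces Ramsey's theorem. We deduce the polynomial bounds in Section~\ref{sec4} and the leading constant in Section~\ref{sec5}. Section~\ref{sec6} lists some open problems.

Table~\ref{TAB} collects the results. There $\alpha$ is the least nonzero cosine and $C=C(k)$. The cosines are called \emph{$\gamma$-separated} if any two distinct numbers among $\pm\alpha_1,\dots,\pm\alpha_k,\pm1$ differ by at least $\gamma$, where $0<\gamma\leq1/2$.
\begin{table}[htbp]
\centering
\caption{Upper bounds on the number of $k$-angular lines in $\R^d$}\label{TAB}
\begin{tabular}{lll}
\toprule
Hypothesis & Bound & Reference\\
\midrule
none & $O_k(d^{2k-1}/\alpha^2)$ & Theorem~\ref{ABS}, Remark~\ref{ABSREM}\\
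none & $(2/\alpha)^Cd^k$ & Corollary~\ref{LINES}\\
$k=2$ & $(2/\alpha_2)^Cd^2$ & Theorem~\ref{BI}\\
$\gamma$-separated, $d\geq\gamma^{-C}$ & $(2^k/k!+\gamma)d^k$ & Theorem~\ref{SHARP}\\
\bottomrule
\end{tabular}
\end{table}

\section{Two constructions and the absolute bound}\label{sec2}
We write $|x|$ for the Euclidean norm, $\|M\|_F$ for the Frobenius norm, $J$ for the all-ones matrix, and $M^{\circ j}$ for entrywise powers, with $M^{\circ0}=J$. The Cauchy--Schwarz inequality for the eigenvalues of a symmetric matrix $M$ gives
\begin{equation}\label{RANK}
(\tr M)^2\leq\rank(M)\,\|M\|_F^2 .
\end{equation}
We also use that a spherical $r$-distance set in $\R^d$ has at most $(d+1)^r$ points \cite{DGS2}.

\begin{example}\label{EX}
The vectors $e_d+\sqrt2(\pm e_{j_1}\pm\dots\pm e_{j_k})$ with $j_1<\dots<j_k<d$ span $2^k\binom{d-1}{k}$ lines with cosines $\alpha_i=(2i-1)/(2k+1)$. For $k=2$ this is the construction of \cite{GS}. The vectors $\pm e_{j_1}\pm\dots\pm e_{j_k}$ with $j_1<\dots<j_k\leq d$ span $2^{k-1}\binom dk$ lines with cosines $\alpha_i=(i-1)/k$.
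\end{example}

The next result essentially divides the absolute bound by $d\alpha_1^2$. For $k=1$ a bound of this order is due to Glazyrin and Yu \cite{GY}. The first half of the proof is a higher-degree version of the projection method of Balla \cite{BALLA}.
\begin{theorem}\label{ABS}
A system of $N$ $k$-angular lines in $\R^d$ with $\alpha_1>0$ satisfies
\[
N\leq\frac1{d\alpha_1^2}\binom{d+2k-1}{2k}+\binom{d+2k-2}{2k-1}.
\]
\end{theorem}
\begin{proof}
Let $X$ contain one unit vector from each line, and let $G$ be its Gram matrix. Let $V_j\subset\R^X$ consist of the restrictions to $X$ of the homogeneous polynomials of degree $j$, so that $V_{j-2}\subset V_j$. Applying $\prod_i(t^2-\alpha_i^2)$ to the entries of $G$ shows that
\begin{equation}\label{GK}
G^{\circ2k}=fI+M,\qquad f:=\prod_i(1-\alpha_i^2)>0,
\end{equation}
where the columns of $M$ lie in $V_{2k-2}$. Let $P$ and $Q$ be the orthogonal projections onto $V_{2k-2}^\perp$ and $V_{2k-1}^\perp$. Fix $y\in X$. For $\iota\in\{1,\dots,d\}^{2k-1}$ put $g_\iota(x):=\ip xy x_{\iota_1}\cdots x_{\iota_{2k-1}}$.

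The map $\Phi$ sending a symmetric tensor $T$ to the function $x\mapsto\ip T{x^{\otimes2k}}$ has $\Phi\Phi^{\mathsf T}=G^{\circ2k}$. By \eqref{GK}, $|P\Phi T|^2\leq f|T|^2$. Now $g_\iota=\Phi T_\iota$, where $T_\iota$ is the symmetrization of $y\otimes e_{\iota_1}\otimes\dots\otimes e_{\iota_{2k-1}}$. The sum $\sum_\iota|T_\iota|^2$ does not depend on the unit vector $y$. Adding it over an orthonormal basis gives the dimension of the space of symmetric tensors. Hence
\[
\sum_\iota|Pg_\iota|^2\leq\frac fd\binom{d+2k-1}{2k}.
\]

For every $g\in\R^X$ we have $x_l(g-Pg)\in V_{2k-1}$, and so $\sum_l|Q(x_lg)|^2\leq\sum_l|x_lPg|^2=|Pg|^2$. Let $\Delta$ be the diagonal matrix with entries $\ip xy$. The columns of $\Delta M$ lie in $V_{2k-1}$. Therefore
\[
\sum_\iota|Pg_\iota|^2\geq\sum_{\iota,l}|Q(x_lg_\iota)|^2=\tr(Q\Delta G^{\circ2k}\Delta)=f\tr(Q\Delta^2)\geq f\alpha_1^2(N-\dim V_{2k-1}).
\]
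Comparing the two estimates gives the claim.
\end{proof}
\begin{remark}\label{ABSREM}
If $\alpha_1=0$, then $N\leq\binom{d+2k-2}{2k-1}$ by \cite{DGS}. So a system with $N\geq cd^{2k}$ must have $0<\alpha_1=O_{c,k}(d^{-1/2})$ for large $d$.
\end{remark}

\section{A Ramsey-type theorem for few-distance sets}\label{sec3}
\subsection{Overview}
Expectations over a finite set of vectors refer to the uniform distribution. Different variables are independent, so they may coincide.
\begin{definition}
A nonempty finite set $Y$ of unit vectors with centroid $m$ is an \emph{$\eps$-cluster} if $\E_{x,y\in Y}(\ip xy-|m|^2)^2\leq\eps^2$. The number $|m|^2$ is its \emph{level}.
\end{definition}
A single point is a cluster of level $1$. The goal of this section is the following result, in which neither the dimension nor the values of the inner products play any role.
\begin{theorem}\label{CLUSTER}
For every $s$ there is a constant $C$ such that, for $0<\eps\leq1/2$, every spherical $s$-distance set $X$ contains an $\eps$-cluster with at least $\eps^C|X|$ points.
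\end{theorem}
We will choose a spherical cap that is extremal for a trade-off between size and height. Within it, every one-dimensional projection of $X$ has small moments. A moment inequality then converts this into concentration of the inner products. That inequality is the place where it matters most that there are few of them.

Its proof uses an idea of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, who found large cliques in graphs whose least eigenvalue is small in modulus. They derive a recursion for sums of large eigenvalues from the identity $A\circ A=A$ for an adjacency matrix. Here there are several values, on unrelated scales. We remove them one at a time, starting with the largest, and run a recursion of this kind at each step.

\subsection{A moment inequality}
Let $\Omega$ be a finite probability space. We regard a symmetric function $H$ on $\Omega\times\Omega$ as an operator on $L^2(\Omega)$. Then $\tr H=\E H(\omega,\omega)$, and the norm $\|H\|_2$ in $L^2(\Omega\times\Omega)$ is the Hilbert--Schmidt norm.

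For $H\succeq0$ and an integer $R\geq1$, let $S_H(R)$ be the sum of the $R$ largest eigenvalues, and let $H_R$ be the corresponding part of the spectral decomposition. As $S_H(R)$ is the maximum of $\tr(\Pi H)$ over orthogonal projections $\Pi$ of rank at most $R$, we have
\begin{equation}\label{S1}
H\preceq H'+F\quad\Longrightarrow\quad S_H(R)\leq S_{H'}(R)+\sqrt R\,\|F\|_2
\end{equation}
for $H,H'\succeq0$. By the Schur product theorem $0\preceq H_R^{\circ j}\preceq H^{\circ j}$, and $H_R^{\circ j}$ has rank at most $R^j$. Hence
\begin{equation}\label{S2}
S_H(R)^j\leq\E\,H_R(\omega,\omega)^j\leq S_{H^{\circ j}}(R^j).
\end{equation}
In the rest of this section the constants implied by $\lesssim$ depend only on $s$.

\begin{proposition}\label{MOMENT}
For every $s$ there are an integer $q\geq2$ and a constant $c>0$ with the following property. Let $z\colon\Omega\to\R^d$ satisfy $|z|\leq1$, and put $K(\omega,\omega'):=\ip{z(\omega)}{z(\omega')}$. Suppose that $\PP(K\notin\Lambda)\leq\xi$ for some set $\Lambda$ of at most $s$ numbers. Then
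\[
\|K\|_2\lesssim\xi^c+\max_{|u|=1}\big(\E\ip zu^{2q}\big)^{1/q}.
\]
\end{proposition}
\begin{proof}
Define $n_s:=\max\{s,4\}$ and $n_{i-1}:=64n_i^2$ for $i=s,\dots,1$. Put $\eta_0:=0$ and $\eta_i:=\eta_{i-1}+8n_i/n_{i-1}$, so that $\eta_i\leq1/(4n_i)$. Take $q:=n_1$ and $c:=2/n_0$, and let $b$ be the right hand side of the claimed inequality. We may assume that $0<b\leq1$.

List the elements of $\Lambda\cap[-1,1]$ as $v_1,v_2,\dots$ in order of nonincreasing modulus. Put $V_i:=|v_i|$ and $p_i:=\PP(K=v_i)$, and also $V_0:=1$ and $p_0:=\PP(K\notin\Lambda)$. For every $i$ with $V_i\geq b$ let
\[
H_i:=\sum_{j=0}^{n_i}(K/V_i)^{\circ j}\succeq0.
\]
We prove by induction on such $i$ that
\begin{equation}\label{IND}
S_{H_i}(R)\lesssim R^{\eta_i}\quad\text{for all }R\geq1,\qquad\qquad p_i\lesssim(b/V_i)^{n_i/2}.
\end{equation}
As $n_i\geq4$, this gives $\|K\|_2^2\leq\sum_ip_iV_i^2\lesssim b^2$, which is the claim. For $i=0$ both estimates hold, because $\tr H_0\leq n_0+1$ and $\xi\leq b^{n_0/2}$.

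Let $i\geq1$, and write $H,S,V,p,n,\eta$ for $H_i,S_{H_i},V_i,p_i,n_i,\eta_i$. Put $\Gamma:=V_{i-1}/V\geq1$ and $T:=\Gamma^{n_{i-1}/8}$. Since $H\preceq\Gamma^nH_{i-1}$, the induction hypothesis gives
\begin{equation}\label{BIGR}
S(R)\lesssim\Gamma^nR^{\eta_{i-1}}\leq R^{\eta}\qquad\text{for }R\geq T.
\end{equation}

For smaller $R$, write $H\circ H=h(K/V)$, where $h$ is a polynomial of degree $2n$ applied entrywise. Let $g$ be the remainder of $h$ modulo $\prod_{l\geq i}(t-v_l/V)$. All roots of this product lie in $[-1,1]$, so $g$ has coefficients $\lesssim1$, and its degree is less than $n$. Hence $g(K/V)\preceq C_1H$ with $C_1\lesssim1$. The kernel $F:=(h-g)(K/V)$ vanishes wherever $K=v_l$ with $l\geq i$. On the event of probability $p_l$ with $l<i$ we have $|F|\lesssim(V_l/V)^{2n}$. As $b\leq V$ and $n_l\geq n_{i-1}\geq16n$,
\[
\|F\|_2^2\lesssim\sum_{l<i}(V/V_l)^{n_l/2-4n}\lesssim\Gamma^{-n_{i-1}/4}=T^{-2}.
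\]
Note that $S\geq1$, since $H\succeq K^{\circ0}$. By \eqref{S1} and \eqref{S2},
\[
S(R)^2\leq C_1S(R^2)+R\|F\|_2\leq C_2S(R^2)\qquad\text{for }R\leq T,
\]
where $C_2\lesssim1$. Given $2\leq R<T$, let $j$ be least with $R^{2^j}\geq T$. Iterating the last inequality and using \eqref{BIGR}, we get
\[
(S(R)/C_2)^{2^j}\leq S(R^{2^j})/C_2\lesssim R^{2^j\eta}.
\]
Taking roots gives $S(R)\lesssim R^\eta$. As $S(1)\leq S(2)$, the first estimate in \eqref{IND} follows.

For the second one assume that $p>0$. Since $K\preceq VH$, the $l$th largest eigenvalue of $K$ is $\lesssim Vl^{\eta-1}$. Thus $\|K-K_R\|_2^2\lesssim V^2R^{-1/2}$, and we can choose $R\lesssim p^{-2}$ with $\|K-K_R\|_2^2\leq pV^2/8$. By Markov's inequality, $\PP(|K_R|\geq V/2)\geq p/2$.

We have $K_R(\omega,\omega')=\ip{z(\omega)}{\Pi z(\omega')}$, where $\Pi$ is the projection onto the span of $R$ leading eigenvectors of $\E zz^{\mathsf T}$. Average first over $\omega$, using $n\leq q$, and then apply \eqref{S2}. This gives
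\[
pV^{2n}\lesssim\E K_R^{2n}\leq b^n\,\E|\Pi z|^{2n}\leq b^nS_{K^{\circ n}}(R^n)\lesssim(bV)^nR^{n\eta}\lesssim(bV)^np^{-1/2}.
\]
Hence $p\lesssim(b/V)^{2n/3}\leq(b/V)^{n/2}$.
\end{proof}

\subsection{Clusters}
\begin{proof}[Proof of Theorem~\ref{CLUSTER}]
Let $q$ and $c$ be given by Proposition~\ref{MOMENT} for $s^4$ values. Let $B\geq2q$ be a large integer depending only on $s$. Put
\[
\rho(t):=\max\{\eps,\dist(t,A(X)\cup\{1\})\},\qquad\Psi(h):=\int_0^h\frac{dt}{\rho(t)}.
\]
Then $\Psi(1)\lesssim\log(1/\eps)$. For $w\in\R^d$ consider the cap $X(w):=\{x\in X\colon\ip xw\geq|w|^2\}$, which is empty if $|w|>1$. By upper semicontinuity there is a $w$ maximizing $|X(w)|\exp(B\Psi(|w|^2))$. Put $Y:=X(w)$, $h:=|w|^2$ and $\rho:=\rho(h)$. Comparison with $X(0)=X$ gives
\begin{equation}\label{YBIG}
|Y|\geq e^{-B\Psi(1)}|X|.
\end{equation}
Since $\rho(h+t)\leq\rho+t$ for $t\geq0$, maximality also gives
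\begin{equation}\label{TAIL}
|X(w')|\leq(1+t/\rho)^{-B}|Y|\qquad\text{whenever }|w'|^2=h+t.
\end{equation}

Let $x$ be uniform in $Y$. If $u\perp w$ is a unit vector and $\pm\ip xu\geq\sqrt t$, then $x\in X(w\pm\sqrt t\,u)$. Put $\zeta:=\ip xw^2/h-h\geq0$ if $w\neq0$, and $\zeta:=0$ otherwise. If $\zeta\geq t>0$, then $x\in X(\sqrt{1+t/h}\,w)$. By \eqref{TAIL}, each of $\ip xu^2$ and $\zeta$ is at least $t$ with probability at most $2(1+t/\rho)^{-B}$. Since $\int_0^\infty qt^{q-1}(1+t)^{-B}dt=\binom{B-1}q^{-1}$, both have $L^q$ norm $\lesssim\rho/B$.

The component of $x-w$ along $w$ has squared length at most $\zeta$, and $0\leq\ip{x-w}w\leq\zeta/2$. Consequently
\begin{equation}\label{DIR}
\big(\E\ip{x-w}u^{2q}\big)^{1/q}\lesssim\rho/B\qquad\text{for every unit vector }u.
\end{equation}
In particular the centroid $m$ of $Y$ satisfies $|m-w|^2\lesssim\rho/B$.

Apply Proposition~\ref{MOMENT} to $z(x,x'):=(x-x')/2$ on $\Omega=Y\times Y$. The kernel takes at most $s^4$ values outside an event of probability at most $4/|Y|$. Its norm is $\|\Sigma\|_F/2$, where $\Sigma$ is the covariance matrix of $Y$. So \eqref{DIR} gives $\|\Sigma\|_F\lesssim\rho/B+|Y|^{-c}$. From
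\[
\ip xy-h=\ip{x-w}{y-w}+\ip{x-w}w+\ip{y-w}w
\]
we obtain, with $C_3\lesssim1$,
\[
\big(\E(\ip xy-h)^2\big)^{1/2}\leq\|\Sigma\|_F+|m-w|^2+(\E\zeta^2)^{1/2}\leq C_3(\rho/B+|Y|^{-c}).
\]

Fix $B\geq4C_3$. If $C_3|Y|^{-c}>\eps/4$, then \eqref{YBIG} bounds $|X|$ by a power of $1/\eps$, and a single point is a large enough cluster. Otherwise the left hand side above is at most $\rho/2$. It is also at least $\dist(h,A(X)\cup\{1\})$, so $\rho=\eps$. The mean of $\ip xy$ is $|m|^2$, and hence $Y$ is an $\eps$-cluster. It is large enough by \eqref{YBIG}.
\end{proof}

Removing clusters one after another gives the following.
\begin{corollary}\label{PART}
For every $s$ there is a constant $C_0$ such that, for $0<\eps\leq1/2$, all but $\eps|X|$ points of a spherical $s$-distance set $X$ can be partitioned into at most $\eps^{-C_0}$ $\eps$-clusters.\qed
\end{corollary}

\begin{lemma}\label{PROP}
Let $Y,Y'\subset X$ be $\eps$-clusters with centroids $m,m'$.
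\begin{enumerate}
\item[(i)] $\E_{x\in Y}\ip{x-m}m^2\leq\eps^2$.
\item[(ii)] The level of $Y$ is within $\eps$ of $A(X)\cup\{1\}$. If $|Y|\geq2$, it is within $2\eps$ of $A(X)$.
\item[(iii)] $\ip m{m'}$ is within $2\sqrt\eps$ of $A(X)\cup\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three terms in $\ip xy-|m|^2=\ip{x-m}m+\ip{y-m}m+\ip{x-m}{y-m}$ are orthogonal in $L^2(Y\times Y)$. This proves (i), and shows that the covariance matrix of $Y$ has norm at most $\eps$. So both terms in $\ip x{x'}-\ip m{m'}=\ip{x-m}{x'}+\ip m{x'-m'}$ have norm at most $\sqrt\eps$ in $L^2(Y\times Y')$, which proves (iii). Part (ii) follows from the definition, since for $|Y|\geq2$ at least half of the pairs consist of distinct points.
\end{proof}

\section{Polynomial bounds}\label{sec4}
The \emph{depth} of a set $X$ is $D(X):=\min\{|c|^2\colon c\in\conv X\}$. Passing to a subset cannot decrease the depth, and every cluster in $X$ has level at least $D(X)$. We begin with two elementary facts.
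\begin{lemma}\label{DEPTH}
If $\ip xm\geq|m|^2-\eta$ for all $x\in X$, then $D(X)\geq|m|^2-2\eta$. If also $\ip{x-m}v\geq t>0$ for all $x\in X$, then $D(X)\geq|m|^2-2\eta+t^2/|v|^2$.
\end{lemma}
\begin{proof}
The hypotheses extend to every $c\in\conv X$, and $|c|^2=2\ip cm-|m|^2+|c-m|^2$.
\end{proof}
\begin{lemma}\label{BESSEL}
Let $|u_j|^2\leq\delta$ and $\ip{u_j}{u_l}\leq\eta$ for $j\neq l$, where $\eta\geq0$. Suppose that $\ip{u_j}v\geq t>0$ for all $j$, and that $\eta|v|^2<t^2$. Then
\[
\sum_j\ip{u_j}v^2\leq\frac{\delta|v|^2}{1-\eta|v|^2/t^2}.
\]
\end{lemma}
\begin{proof}
Put $t_j:=\ip{u_j}v$ and $T:=\sum t_j^2$. Then $\sum t_j\leq T/t$, and so
\[
T^2=\Big\langle\sum t_ju_j,v\Big\rangle^2\leq|v|^2(\delta T+\eta T^2/t^2).\qedhere
\]
\end{proof}

The next theorem says that only those inner products that are not much below the depth contribute to the exponent. Its proof follows the inductive scheme of \cite{KS}, \cite{BDKS}, with clusters in place of monochromatic cliques.
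\begin{theorem}\label{MAIN}
For every $s$ there is a constant $C$ with the following property. Let $X\subset\R^d$ be a spherical $s$-distance set with $D(X)\geq h\geq0$, and let $0<\tau\leq1/2$. If at most $k\geq0$ elements of $A(X)$ exceed $h-\tau$, then $|X|\leq\tau^{-C}d^k$.
\end{theorem}
\begin{proof}
We use induction on $k\leq s$, letting $C$ grow at each step. For $k=0$ we have $h|X|^2\leq|\sum_{x\in X}x|^2\leq|X|+|X|(|X|-1)(h-\tau)$, and so $|X|\leq2/\tau$.

Let $k\geq1$. Put $\gamma_0:=\tau$ and $\gamma_{j+1}:=\gamma_j^2/256$. For some $j\leq s^2$ the interval $(\gamma_{j+1},\gamma_j]$ contains no difference of two elements of $A(X)$. Set $\gamma:=\gamma_j$ and $\eps:=\gamma_{j+1}$, and note that $1/\eps$ is bounded by a power of $1/\tau$. By Theorem~\ref{CLUSTER} it suffices to bound the size of an $\eps$-cluster $Y\subset X$ with $|Y|\geq2$.

Let $m$ be its centroid. By Lemma~\ref{PROP} some $a\in A(X)$ is within $2\eps$ of $|m|^2\geq h$, and the set $Y'$ of those $x\in Y$ with $|\ip{x-m}m|\leq2\eps$ has at least $3|Y|/4$ points. Let $L:=A(X)\cap[a-\eps,a+\eps]$ and $r:=|L|\geq1$. All elements of $L$ exceed $h-\tau$, so at most $k-r$ elements of $A(X)$ exceed $a+\eps$.

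Join distinct $x,y\in Y'$ by an edge if $\ip xy\notin L$. In that case $|\ip xy-a|>\gamma$, and therefore $|\ip{x-m}{y-m}|\geq\gamma-6\eps\geq\gamma/2$. Fix $y$ and split its neighbours into two sets according to the sign of this inner product. By Lemma~\ref{DEPTH} each set has depth at least
\[
|m|^2-4\eps+\gamma^2/16\geq a+2\eps.
\]
The induction hypothesis, with $a+2\eps$ and $\eps$ in place of $h$ and $\tau$, shows that $y$ has degree at most $2\eps^{-C}d^{k-r}$. An independent set is an $r$-distance set, so it has at most $(d+1)^r$ points. Hence $|Y'|\leq(d+1)^r(2\eps^{-C}d^{k-r}+1)$, as required.
\end{proof}

\begin{corollary}\label{LINES}
For every $k$ there is a constant $C$ such that the following holds for $N$ $k$-angular lines in $\R^d$. If $0<\tau\leq1/2$ and exactly $j$ of the cosines lie in $(0,\tau)$, then $N\leq\tau^{-C}d^{k+j}$. In particular, $N\leq(2/\alpha)^Cd^k$ if every nonzero cosine is at least $\alpha\in(0,1)$.
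\end{corollary}
\begin{proof}
Choose a unit vector on each line and apply Theorem~\ref{MAIN} with $h=0$.
\end{proof}
\begin{remark}
A polynomial dependence on $\alpha$ is the most one can ask for in general. For $k=1$, de Caen's lines \cite{CAEN} have $\alpha$ of order $d^{-1/2}$ and $N$ of order $d/\alpha^2$.
\end{remark}

For biangular lines no assumption on the smaller cosine is needed.
\begin{theorem}\label{BI}
There is an absolute constant $C$ such that $N$ biangular lines in $\R^d$ with cosines $0\leq\alpha<\beta<1$ satisfy $N\leq(2/\beta)^Cd^2$.
\end{theorem}
\begin{proof}
Put $\theta:=(\beta/2)^q$, where $q$ is a large absolute constant. By Corollary~\ref{LINES} we may assume that $\alpha<\theta$. Call a number \emph{moderate} if it is bounded by a fixed power of $2/\beta$. Let $X$ be the set of all $2N$ unit vectors on the lines. By Theorem~\ref{MAIN} with $k=0$, a subset of depth at least $\beta+\beta^2/8$ has moderate size.

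Consider the centroids of those $\theta$-clusters in $X$ whose level is within $2\theta$ of $\beta$. Let $\mathcal M$ be a maximal family of them with pairwise inner products at most $3\sqrt\theta$ in modulus. By Lemma~\ref{PROP}(iii), each of these centroids is within $3\theta^{1/4}$ of $\pm m$ for some $m\in\mathcal M$. Put $Z_m:=\{x\in X\colon|\ip xm-\beta|\leq4\theta^{1/4}\}$, and let $W_m$ be the set of lines meeting $Z_m$. Call two lines adjacent if their cosine is $\beta$. We make three observations.

First, by Lemma~\ref{BESSEL} a line $\ell$ lies in $j_\ell\leq1.1/\beta$ of the sets $W_m$. As $j_\ell$ is an integer, $j_\ell<1/\beta^2$.

Secondly, a line is adjacent to only a moderate number of lines with which it shares no $W_m$. Indeed, let $y$ span it, and represent those lines by vectors $x$ with $\ip xy=\beta$. These form a set of depth at least $\beta^2$. If that set is large enough, it contains a $\theta$-cluster with at least two points. By Lemma~\ref{PROP}(ii) its level is within $2\theta$ of $\beta$, so its centroid $m'$ is close to $\pm m$ for some $m\in\mathcal M$. We have $\ip y{m'}=\beta$, and $|\ip x{m'}-\beta|\leq3\theta$ for some $x$ in the cluster. So the lines of $x$ and $y$ both lie in $W_m$, a contradiction.

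Thirdly, a line of $W_m$ is adjacent to all but a moderate number of lines of $W_m$, and $|W_m\cap W_{m'}|$ is moderate for $m\neq m'$. In both cases the vectors $x\in Z_m$ to be counted satisfy $\ip{x-m}v\geq\beta/2$, with $v=-y$ for the given $y\in Z_m$, or with $v=\pm m'$. By Lemma~\ref{DEPTH} they form sets of depth at least $\beta+\beta^2/8$.

Now let $G$ be the Gram matrix of one unit vector from each line. The matrix $B:=(G^{\circ2}-\alpha^2J)/(\beta^2-\alpha^2)$ has rank at most $\binom{d+1}2$. Off the diagonal it is the adjacency matrix, and its diagonal entries are at least $1/\beta^2$. By the observations,
\[
F:=B-\sum_{m\in\mathcal M}\mathbf1_{W_m}\mathbf1_{W_m}^{\mathsf T}
\]
has positive diagonal, and each of its rows has at most $\Delta$ further nonzero entries, where $\Delta$ is moderate. So $F$ has a diagonal principal submatrix of order at least $N/(\Delta+1)$. The corresponding submatrix of $B$ is positive definite. Hence $N\leq(\Delta+1)\binom{d+1}2$.
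\end{proof}

\section{Asymptotically maximum multiangular lines}\label{sec5}
We now remove the polynomial factor from the leading term. The product in the next theorem is an analogue of the bound of Deza, Erd\H{o}s and Frankl \cite{DEF} for set systems with prescribed intersections.
\begin{theorem}\label{SHARP}
For every $k$ there is a constant $C$ with the following property. Let $0<\gamma\leq1/2$ and $d\geq\gamma^{-C}$, and consider $N$ $k$-angular lines in $\R^d$ with $\gamma$-separated cosines. Put $\alpha_{k+1}:=1$ and
\[
\kappa:=\min\Big\{\frac{2^k}{k!},\ \prod_{i=1}^k\frac{2(\alpha_{i+1}-\alpha_i)}{1-\alpha_i}\Big\}.
\]
Then $N\leq(\kappa+\gamma)d^k$. If $\alpha_1=0$, then $N\leq(\kappa/2+\gamma)d^k$.
\end{theorem}

Suppose that no such $C$ exists. Then there is a sequence of counterexamples with $d\to\infty$ and $\gamma=d^{-o(1)}$, and we work along this sequence. A quantity is \emph{negligible} if, for every fixed $q$, its modulus is eventually at most $\gamma^q$. The letter $\nu$ denotes negligible quantities, which may change from one occurrence to the next but are uniform over all choices of points. We write $a\approx b$ if $a-b$ is negligible.

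The quantities $d^{-1+o(1)}$, $\gamma^{-O(1)}\nu$ and fixed positive powers of $|\nu|$ are negligible. Every negligible quantity is bounded by a negligible $\theta>0$ with $\theta=d^{-o(1)}$. To see this, take the maximum with $\gamma^\omega$, where $\omega^2=\log d/\log(1/\gamma)$.

Let $X$ be the set of all $2N$ unit vectors on the lines. For $Z\subset X$, $1\leq i\leq k+1$ and $0<t\leq1/2$, Theorem~\ref{MAIN} gives
\begin{equation}\label{SMALL}
D(Z)\geq\alpha_i+t\quad\Longrightarrow\quad|Z|\leq t^{-O(1)}d^{k-i}.
\end{equation}
For $i=k+1$ such a set is empty.

Put $\delta_i:=\alpha_{i+1}-\alpha_i$. After passing to a subsequence, each $i<k$ is either \emph{regular}, meaning that $\delta_{i+1}\geq\delta_i-\nu$, or \emph{irregular}, meaning that $\delta_{i+1}\leq\delta_i-\gamma^q$ for a fixed $q$. We may also assume that $\alpha_1$ is either always zero or never zero. Declare $k$ to be regular, and define
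\[
P_{k+1}:=1,\qquad P_i:=\begin{cases}2\delta_iP_{i+1}/(1-\alpha_i)&\text{if $i$ is regular,}\\0&\text{otherwise.}\end{cases}
\]
Clearly $P_i\leq2^k$. If all indices are regular, then $1-\alpha_i=\delta_i+\dots+\delta_k\geq(k-i+1)\delta_i-\nu$. So in every case $P_1\leq\kappa+\nu$.

\begin{lemma}\label{STEP}
Let $1\leq i\leq k+1$. If $Z\subset X$ has $D(Z)\geq\alpha_i-\nu$, then $|Z|\leq(P_i+\nu)d^{k-i+1}$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=k+1$ the claim holds, because the midpoint of two points of $X$ has squared norm at most $1-\gamma/2$. Let $i\leq k$, and write $a:=\alpha_i$, $a':=\alpha_{i+1}$, $\delta:=\delta_i$ and $n:=d^{k-i}$. Choose a negligible $\theta=d^{-o(1)}$ with $D(Z)\geq a-\theta$. Sets of $\nu dn$ points may be ignored.

Let $w$ be the point of $\conv Z$ nearest to the origin, so that $\ip xw\geq|w|^2$ for $x\in Z$. By \eqref{SMALL} we may assume that $|w|^2\leq a+\theta$. By Lemma~\ref{DEPTH} and \eqref{SMALL} we may delete all $x$ with $\ip xw\geq a+2\theta$. Then
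\[
\ip{c-w}{c'-w}\approx\ip c{c'}-a\qquad\text{for all }c,c'\in\conv Z.
\]
Call $x\in Z$ a \emph{neighbour} of $y\in Z$ if $\ip xy\neq a$. Applying \eqref{RANK} to the matrix $(\ip xy-a)$ gives, for every $Z'\subset Z$,
\begin{equation}\label{DEG}
(1-a)^2|Z'|\leq(d+1)\max_{y\in Z'}\sum_{x\in Z'}(\ip xy-a)^2.
\end{equation}

\emph{Centres.} Let $C_0$ be as in Corollary~\ref{PART}. A $\theta$-cluster in $Z$ is \emph{rich} if its level is within $\theta$ of $a'$ and it has at least $\theta^{C_0+1}n$ points. Let $\mathcal M$ be a maximal family of centroids of rich clusters with pairwise inner products at most $a+2\sqrt\theta$. We call its members \emph{centres}, and put
\[
Z_m:=\{x\in Z\colon|\ip xm-a'|\leq4\theta^{1/4}\}\qquad(m\in\mathcal M).
\]
By Lemma~\ref{PROP}(iii), the centroid of any rich cluster is within $3\theta^{1/4}$ of some centre $m$. By Lemma~\ref{PROP}(i), all but a $\theta$-fraction of that cluster then lies in $Z_m$. We say that $y\in Z$ \emph{sees} $m$ if $|\ip my-a|\geq\gamma/2$. The following statements hold for every $y\in Z$.
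\begin{enumerate}
\item[(a)] For each centre $m$ we have $|Z_m|\leq(P_{i+1}+\nu)n$, and $\ip xy\approx\ip my$ for all but $d^{-1+o(1)}n$ points $x\in Z_m$.
\item[(b)] The sum of $(\ip my-a)^2$ over the centres seen by $y$ is at most $2\delta(1-a)+\nu$. In particular, $y$ sees $O(\gamma^{-2})$ centres.
\item[(c)] All but $\nu n$ neighbours of $y$ lie in a set $Z_m$ such that $y$ sees $m$.
\end{enumerate}

For (a), Lemma~\ref{DEPTH} gives $D(Z_m)\geq a'-\nu$, so the induction hypothesis applies. For either sign, the points $x\in Z_m$ with $\pm\ip{x-m}y\geq\theta^{1/10}$ form a set of depth at least $a'+\theta^{1/5}/2$, to which \eqref{SMALL} applies.

For (b), the vectors $m-w$ have squared norm $\approx\delta$ and pairwise inner products at most $\nu$, while $|y-w|^2\approx1-a$. Apply Lemma~\ref{BESSEL} with $t=\gamma/3$, once with $v=y-w$ and once with $v=w-y$.

For (c), let $U$ be the set of neighbours $x$ for which $\ip xy-a$ has a given sign. By Lemma~\ref{DEPTH}, $D(U)\geq a+\gamma^2/20$, and so $|U|\leq\gamma^{-O(1)}n$. Partition all but $\theta|U|=\nu n$ of its points into at most $\theta^{-C_0}$ $\theta$-clusters. Each level is within $\theta$ of some $\alpha_l$ with $l>i$. If $l>i+1$, then by Lemmas~\ref{PROP}(i) and \ref{DEPTH} half of the cluster has depth at least $a'+\gamma/2$. By \eqref{SMALL}, such clusters contain $\nu n$ points in total. The clusters with $l=i+1$ that are not rich contain at most $\theta n$ points in total. Finally, the centroid $m'$ of a rich cluster in $U$ has $|\ip{m'}y-a|\geq\gamma$, so $y$ sees the centre close to $m'$. This proves (c).

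Together, (a), (b) and (c) give
\[
\sum_{x\in Z}(\ip xy-a)^2\leq(2\delta(1-a)P_{i+1}+\nu)n.
\]
By \eqref{DEG}, $|Z|\leq(2\delta P_{i+1}/(1-a)+\nu)dn$. This proves the lemma if $i$ is regular, and it shows that $|Z|=O(dn)$ in any case.

\emph{The irregular case.} Now $i<k$ and $\delta_{i+1}\leq\delta-\gamma^q$, and we have to show that $|Z|=\nu dn$. Each $Z_m$ has at least $\theta^{C_0+1}n/2$ points, all of which see $m$. By (b) and double counting, $|\mathcal M|\leq d^{1+o(1)}$.

Let $m\neq m'$ be centres and $v:=(m-w)+(m'-w)$. Then $|v|^2\leq2\delta+\nu$, and $\ip{x-w}v\approx2\delta$ for $x\in Z_m\cap Z_{m'}$. By Lemma~\ref{DEPTH} this intersection has depth at least
\[
a+2\delta-\nu\geq\alpha_{i+2}+\gamma^q/2.
\]
By \eqref{SMALL} it has at most $d^{-2+o(1)}n$ points. So only $d^{o(1)}n=\nu dn$ points lie in more than one $Z_m$. By (c) and \eqref{DEG}, only $\nu dn$ points lie in none.

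Let $Z'$ be the set of the remaining points, and let $G$ be its Gram matrix. The sets $Z'\cap Z_m$ partition $Z'$ into classes. For $x\in Z'\cap Z_m$ and $y\in Z'$, let $G'_{xy}$ be the element of $A(X)\cup\{1\}$ nearest to $\ip my$ if $y$ sees $m$, and let $G'_{xy}:=a$ otherwise. Each column of $G'$ is constant on classes. It differs from the same column of $G$ in $\nu n$ places. This follows from (a) and (b) for the classes whose centre is seen, and from (c) for the others.

Let $\Pi$ be the orthogonal projection onto the functions constant on classes, and put $B:=(I-\Pi)G(I-\Pi)$. As $(I-\Pi)G'=0$, we have $\|B\|_F^2\leq\nu n|Z'|$. Also $\rank B\leq d$. The trace of $B$ is the sum of the squared distances of the points from the centroids of their classes. A class of $p$ points contributes at least $\gamma(p-1)$ to it, so $\tr B\geq\gamma(|Z'|-|\mathcal M|)$. By \eqref{RANK}, either $|Z'|\leq2|\mathcal M|$ or $|Z'|\leq\nu dn$. Since $n\geq d$, in both cases $|Z'|=\nu dn$.
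\end{proof}

\begin{proof}[Proof of Theorem~\ref{SHARP}]
If $\alpha_1=0$, then Lemma~\ref{STEP} applies to $X$ itself and gives $2N\leq(\kappa+\nu)d^k$, a contradiction.

Let $\alpha_1>0$, and choose a negligible $\theta=d^{-o(1)}$. Partition all but $\theta|X|$ points of $X$ into at most $\theta^{-C_0}$ $\theta$-clusters. Levels are nonnegative, so each is within $\theta$ of some $\alpha_l$. As in the proof of (c), the clusters with $l>1$ contain $\nu d^k$ points in total.

Let $m,m'$ be the centroids of two clusters with $l=1$. No element of $A(X)$ lies strictly between $-\alpha_1$ and $\alpha_1$. So Lemma~\ref{PROP}(iii) gives $|\ip m{m'}|\geq\alpha_1-2\sqrt\theta$, and $m'$ is within $3\theta^{1/4}$ of $\pm m$. Hence all but a $\theta$-fraction of the points in these clusters lie in two sets of depth at least $\alpha_1-\nu$. By Lemma~\ref{STEP}, $2N\leq2(\kappa+\nu)d^k$, again a contradiction.
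\end{proof}

Taking $\gamma=d^{-1/C}$ and comparing with Example~\ref{EX}, we obtain the following.
\begin{corollary}\label{FINAL}
For every $k$ there is a constant $c>0$ such that the maximum number of $k$-angular lines in $\R^d$ with $d^{-c}$-separated cosines is $(2^k/k!+O_k(d^{-c}))d^k$. Among such systems with $\alpha_1=0$ the maximum is $(2^{k-1}/k!+O_k(d^{-c}))d^k$.\qed
\end{corollary}

\section{Open problems}\label{sec6}
The exponents produced by Proposition~\ref{MOMENT} are very large, and we made no attempt to reduce them. For equiangular lines the bound $N=O(d)$ holds as soon as $\alpha\geq d^{-1/4}$ \cite{BALLA}.
\begin{problem}
Decide whether $N=O_k(d^k)$ whenever all nonzero cosines are at least $d^{-1/4}$.
\end{problem}
The following bound would imply both Theorem~\ref{ABS} for $\alpha_1\geq d^{-1/2}$, up to a constant, and an explicit form of Corollary~\ref{LINES}.
\begin{problem}
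Decide whether $N=O_k((d/\alpha_1^2)^k)$ whenever $\alpha_1>0$.
\end{problem}
By Remark~\ref{ABSREM}, what remains of the question in \cite[Section~6]{BDKS} is the following.
\begin{problem}
For $k\geq2$, decide whether there are $k$-angular systems with $0<\alpha_1=O(d^{-1/2})$ and $N$ of order $d^{2k}$.
\end{problem}

\begin{thebibliography}{12}
\bibitem{BALLA}
\textsc{I. Balla}: Equiangular lines via matrix projection, arXiv:2110.15842 (2021)
\bibitem{BDKS}
\textsc{I. Balla, F. Dr\"axler, P. Keevash, B. Sudakov}: Equiangular lines and spherical codes in Euclidean space, {\it Invent. Math.}, {\bf 211}, 179--212 (2018)
\bibitem{BUKH}
\textsc{B. Bukh}: Bounds on equiangular lines and on related spherical codes, {\it SIAM J. Discrete Math.}, {\bf 30}, 549--554 (2016)
\bibitem{CAEN}
\textsc{D. de Caen}: Large equiangular sets of lines in Euclidean space, {\it Electron. J. Combin.}, {\bf 7}, R55 (2000)
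\bibitem{DGS}
\textsc{P. Delsarte, J.M. Goethals, J.J. Seidel}: Bounds for systems of lines, and Jacobi polynomials, {\it Philips Res. Rep.}, {\bf 30}, 91--105 (1975)
\bibitem{DGS2}
\textsc{P. Delsarte, J.M. Goethals, J.J. Seidel}: Spherical codes and designs, {\it Geom. Dedicata}, {\bf 6}, 363--388 (1977)
\bibitem{DEF}
\textsc{M. Deza, P. Erd\H{o}s, P. Frankl}: Intersection properties of systems of finite sets, {\it Proc. London Math. Soc.}, {\bf 36}, 369--384 (1978)
\bibitem{GS}
\textsc{M. Ganzhinov, F. Sz\"oll\H{o}si}: Biangular lines revisited, {\it Discrete Comput. Geom.}, {\bf 66}, 1113--1142 (2021). Numbering as in arXiv:1910.05950
\bibitem{GY}
\textsc{A. Glazyrin, W.-H. Yu}: Upper bounds for $s$-distance sets and equiangular lines, {\it Adv. Math.}, {\bf 330}, 810--833 (2018)
\bibitem{JMTZ}
\textsc{Z. Jin, A. Milojevi\'c, I. Tomon, S. Zhang}: From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490 (2025)
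\bibitem{KS}
\textsc{P. Keevash, B. Sudakov}: Bounds for spherical codes, arXiv:1602.07645 (2016)
\bibitem{TRICOT}
\textsc{P. Tricot}: Biangular lines with angles $\arccos(1/5)$ and $\arccos(3/5)$, arXiv:2607.23897 (2026)
\end{thebibliography}
\end{document}
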